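\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\hp}{\widehat{\mathfrak p}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Imag}{Im}

\title[The reach of complex symplectic oxidation]{The reach of complex symplectic oxidation\\ for nilpotent Lie algebras}
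\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazzoni, Freibert, Latorre and Meinke used a classification to prove that every eight-dimensional nilpotent complex symplectic Lie algebra is a complex symplectic oxidation. They asked for a classification-free proof, and whether the statement can fail in higher dimensions. We answer both questions. Without using any classification, we prove the statement in dimension at most $12$, and in every dimension when the nilpotency step is at most $4$. We then construct, for every $n\ge 41$, a rational nilpotent complex symplectic Lie algebra of dimension $4n$ with one-dimensional center. Its complex structure is strongly non-nilpotent, so it is not an oxidation.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{complex symplectic Lie algebra} $(\g,J,\Omega)$ is a real Lie algebra $\g$ with an integrable complex structure $J$ and a closed non-degenerate $(2,0)$-form $\Omega$. Its real dimension is a multiple of $4$. Let $\z$ be the center of $\g$. If $\mathfrak a\subset\z$ is a $J$-invariant plane, then $\mathfrak a^\perp/\mathfrak a$ is again complex symplectic. Bazzoni, Freibert, Latorre and Meinke \cite{BFLM} described the inverse construction, called \emph{complex symplectic oxidation}. They showed \cite[Corollary 4.10]{BFLM} that $(\g,J,\Omega)$ is an oxidation if and only if
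\begin{equation}\label{QN}
\z\cap J\z\neq0 .
\end{equation}
If $\g\ne0$ is nilpotent and \eqref{QN} fails, then $J$ is called \emph{strongly non-nilpotent} \cite{LUV}.

\subsection*{Previous results}
Condition \eqref{QN} holds for all nilpotent complex symplectic Lie algebras of dimension $4$ and $8$ \cite[Propositions 5.7 and 5.11]{BFLM}. This is the basis of the eight-dimensional classification in \cite{BFLM}, which also shows that the step is at most $4$ in that dimension. The proof goes through the list of structure equations in \cite{LUV}. Latorre and Ugarte \cite{LU} strengthened the result by a further classification: in dimension $8$, a complex structure that admits a complex symplectic form is nilpotent.

In arbitrary dimension, \eqref{QN} holds for every complex structure on a $2$-step nilpotent Lie algebra \cite[Proposition 3.3]{Rol}. Without a symplectic form it can fail for $3$-step algebras. Further constructions of complex symplectic Lie algebras are given in \cite{BFLT}, and a pseudo-K\"ahler version of oxidation is developed in \cite{BBL}.

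Two questions are posed in \cite[Remark 5.13]{BFLM}.
\begin{enumerate}
\item Can the eight-dimensional result be proved without the classification?
\item Are there nilpotent complex symplectic Lie algebras of dimension $4n$, $n\ge3$, whose complex structure is strongly non-nilpotent?
\end{enumerate}
To our knowledge both questions have remained open.

\subsection*{New results}
The answer to both questions is yes.

\begin{mainthm}\label{thmA}
Let $(\g,J,\Omega)$ be a non-zero nilpotent complex symplectic Lie algebra. Assume that $\g$ is at most $4$-step nilpotent, or that $\dim_\R\g\le12$. Then $\z\cap J\z\ne0$, and $(\g,J,\Omega)$ is obtained from the zero algebra by a sequence of complex symplectic oxidations.
\end{mainthm}

\begin{mainthm}\label{thmB}
For every $n\ge41$ there is a nilpotent complex symplectic Lie algebra of real dimension $4n$ with rational structure constants and one-dimensional center. Its complex structure is strongly non-nilpotent, and it is not a complex symplectic oxidation.
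\end{mainthm}

By Mal'cev's criterion \cite{Mal}, Theorem~\ref{thmB} gives compact holomorphic symplectic nilmanifolds whose Lie algebra has one-dimensional center. In dimension $8$ this is impossible \cite[Corollary 6.2]{BFLM}.

We do not claim that the numerical bounds are optimal. The two theorems show that the least dimension of a strongly non-nilpotent example lies between $16$ and $164$. They are proved in Sections~\ref{secA} and~\ref{secB}, which are independent of each other.

\section{Proof of Theorem~\ref{thmA}}\label{secA}

\subsection{Notation}
We regard $\g$ as a complex vector space by means of $J$. Then $\Omega\colon\g\times\g\to\C$ is complex bilinear and non-degenerate, while the bracket is only real bilinear. Closedness of $\Omega$ reads
\begin{equation}\label{closed}
\Omega([X,A],B)+\Omega(A,[X,B])=\Omega(X,[A,B]).
\end{equation}
For a real subspace $U$ put $\widehat U=U+JU$. Its $\Omega$-orthogonal $U^\perp$ is a complex subspace, and $U^{\perp\perp}=\widehat U$. In this section angle brackets denote complex spans. For an ideal $\p$ put $\p_0=\p$ and $\p_{j+1}=[\g,\p_j]$. The ascending central series of $\g$ is $\z=\z_1\subset\z_2\subset\cdots$.

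Call a real endomorphism $S$ of $\g$ \emph{skew} if $\Omega(SA,B)+\Omega(A,SB)=0$ for all $A,B$. By non-degeneracy, a skew map is complex linear. We identify skew maps with elements of the complex symmetric square $\Sym^2\g$, letting $xy$ act by
\[
A\longmapsto\Omega(x,A)y+\Omega(y,A)x .
\]
For a complex subspace $E$ we have $\im S\subset E$ if and only if $S\in\Sym^2E$. We treat elements of $\Sym^2E$ as quadratic polynomials in a basis of $E$. A complex endomorphism $\delta$ of $E$ acts on them as a derivation, written $\delta\cdot S$. For skew maps $S'$ and $S$, the element $S'\cdot S$ is their commutator.

Two sources of skew maps follow from \eqref{closed}. First, the complex subspace
\[
N=[\g,\g]^\perp
\]
consists of those $X$ for which $\ad X$ is skew. In particular $\z\subset N$. Second, for every $X\in\g$ the map
\[
S_X=\ad(JX)-J\circ\ad X
\]
is skew. Note that $S_{JX}=-JS_X$, so $X\mapsto S_X$ is antilinear.

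From now on \emph{assume that $\g\ne0$ is nilpotent and $\z\cap J\z=0$}. We will show that the step of $\g$ is at least $5$ and that $\dim_\R\g\ge16$.

\subsection{A distinguished ideal}
Since $N$ is complex and $\z$ is not, $N\ne\z$. Let $k\ge2$ be minimal with $N\cap\z_k\ne\z$.

\begin{lemma}\label{exist}
There is a non-zero ideal $\p\subset[\g,\g]\cap\z_{k-1}$ with $\hp=\hp_1$.
\end{lemma}

\begin{proof}
Choose $X\in N\cap\z_k$ outside $\z$. Then $D=\ad X$ is a non-zero skew derivation. The ideal $\p$ generated by $D\g$ lies in $[\g,\g]\cap\z_{k-1}$, and $\p=D\g+\p_1$. For $Y\in\p_1^\perp$ we have
\[
\Omega(DY,[A,B])=-\Omega(Y,[DA,B]+[A,DB])=0 .
\]
So the complex subspace $D(\p_1^\perp)$ lies in $N\cap\z_{k-1}=\z$, and is therefore zero. As $D$ is skew, $\p_1^\perp$ is orthogonal to $D\g$. Hence $\p_1^\perp=\p^\perp$.
\end{proof}

Fix such an ideal $\p$ of minimal dimension. Since $\p\cap N\subset\z$, the space $\p\cap N$ contains no complex line. Since $0\ne\p_1\subsetneq\p$, minimality gives $\hp_2\ne\hp_1=\hp$. Put
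\[
F=\p_1\cap J\p_1 .
\]

\begin{lemma}\label{structure}
\begin{enumerate}
\item[(a)] $\p_1=F+\p_2$. Hence $\p_2=[\g,F]+\p_3$ and $F\not\subset\hp_2$.
\item[(b)] There are $u\in\p_2$ and $Y\in\p_2^\perp$ such that $Ju\in\p$, $S_uY\ne0$ and $[Y,u]\notin F$. In particular $\p_3\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y\in\p_2^\perp$ and $x\in\p$ put $\lambda_x(A)=\Omega([A,x],Y)$. We have $S_A\hp=S_A\hp_1\subset\hp_2$, so
\[
\lambda_x(JA)-i\lambda_x(A)=\Omega(S_Ax,Y)=0 .
\]
Thus $\lambda_x$ is complex linear. It vanishes on $[\g,\g]$, because $[[\g,\g],\p]\subset\p_2$.

We claim that
\begin{equation}\label{span}
\hp=\p_1+J\p_2 .
\end{equation}
Otherwise some real linear form on $\g$ vanishes on $\p_1+\hp_2$ but not on $\hp$. Write it as $\Imag\Omega(\cdot,Y)$. Then $Y\in\p_2^\perp$, and each $\lambda_x$ is both real valued and complex linear, hence zero. So $Y\in\p_1^\perp=\p^\perp$, a contradiction.

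(a) Let $x\in\p_1$. By \eqref{span} there is $x'\in\p_2$ with $J(x-x')\in\p_1$. Then $x-x'\in F$.

(b) Choose $Y\in\p_2^\perp\setminus\p_1^\perp$. Then $\lambda_x\neq0$ for some $x\in\p$, while $\lambda_x=0$ for $x\in\p_1$. By \eqref{span} there is $u\in\p_2$ with $Ju\in\p$ and $\lambda_{Ju}\ne0$. Since $J[u,A]\in\hp_2$,
\[
\lambda_{Ju}(A)=-\Omega(S_uA,Y)=\Omega(A,S_uY).
\]
So $\zeta=S_uY$ is a non-zero element of $N$. Moreover
\[
\zeta=[Ju,Y]+J[Y,u],\qquad J\zeta=[Ju,JY]+J[JY,u].
\]
If both $[Y,u]$ and $[JY,u]$ were in $F$, then $\C\zeta\subset\p\cap N$, which is impossible. Replacing $Y$ by $JY$ if necessary, we obtain (b).
\end{proof}

Since $\p\subset[\g,\g]$ and $\p_3\ne0$, \emph{the step of $\g$ is at least $5$}.

Also, $\p\subset\z_{k-1}$ and $\p_3\ne0$ force $k\ge5$, so $N\cap\z_2=\z$. As $\z_2\ne\z$ and $\widehat\z\subset N$, we get $\dim_\C\widehat\z_2\ge2$. By \eqref{closed}, $\z_2$ is orthogonal to $[\g,[\g,\g]]$, because $[\z_2,\g]\subset N$ and $[\z_2,[\g,\g]]=0$. So $\z_2$ is orthogonal to $\hp_1=\hp$, and
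\begin{equation}\label{dimbound}
\dim_\C\g\ge\dim_\C\hp+2 .
\end{equation}
Minimality of $\p$ gives $\hp\supsetneq\hp_2\supsetneq\hp_3\neq0$. Thus \eqref{dimbound} already excludes real dimension at most $8$, which answers the first question of \cite{BFLM}. To exclude dimension $12$ we show that $\dim_\C\hp\ge5$.

\subsection{The dimension of the ideal}
Fix $u$ and $Y$ as in Lemma~\ref{structure}(b). For $X\in\p_2^\perp$ and $x\in\p_1$, equation \eqref{closed} gives $\Omega([X,x],A)=-\Omega(x,[X,A])$. Hence $\ad X|_{\p_1}$ extends to a complex linear endomorphism $\delta_X$ of $\hp$, characterized by
\begin{equation}\label{delta}
\Omega(\delta_Xx,A)=-\Omega(x,[X,A])\qquad(x\in\hp,\ A\in\g).
\end{equation}
It is nilpotent, it maps $F$ into $\p_2\cap J\p_2\subset F\cap\hp_2$, and $S_X|_{\hp}=\delta_{JX}-J\delta_X$. Put
\[
\cS=\{S_x: x\in F\}.
\]
This is a complex subspace of $\Sym^2\hp_2$.

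\begin{lemma}\label{identities}
\begin{enumerate}
\item[(a)] $\delta_X\cdot S_x=S_{\delta_Xx}$ for $X\in\p_2^\perp$ and $x\in F$.
\item[(b)] $S_A\cdot S_x\in\cS$ for $A\in\g$ and $x\in\p\cap J\p$. This applies to $x=u$ and to $x\in F$.
\item[(c)] $S_u\in\Sym^2(F+\hp_3)$ and $S_u\notin\Sym^2\hp_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $J[X,x]=[X,Jx]$, so the Jacobi identity gives
\[
S_{[X,x]}A=\delta_XS_xA-S_x[X,A].
\]
By \eqref{delta}, the right side is $(\delta_X\cdot S_x)A$.

(b) The subalgebra $\g^{0,1}=\{JA-iA:A\in\g\}$ of $\g\otimes_\R\C$ acts on $(\g\otimes_\R\C)/\g^{0,1}\cong\g$, and $JA-iA$ acts as $S_A$. By integrability, $[JA-iA,Jx-ix]=Jx'-ix'$, where
\[
x'=[JA,x]+[A,Jx],\qquad Jx'=[JA,Jx]-[A,x].
\]
So $S_A\cdot S_x=S_{x'}$ with $x'\in F$.

(c) The image of $S_u$ is a complex subspace of $\p_1+\hp_3$. If $x\in\p_1$ and $Jx\in\p_1+J\p_3$, then $x\in F+\p_3$. So every complex subspace of $\p_1+\hp_3$ lies in $F+\hp_3$. The second assertion holds because $S_uY\ne0$.
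\end{proof}

The space $\hp/F$ is the complexification of $\p_1/F$. So a real linear form $\mu$ on $\p_1/F$ extends to a complex linear form on $\hp$ that vanishes on $F$ and is real on $\p_1$. For such $\mu$,
\begin{equation}\label{real}
\Imag\mu(S_xA)=-\mu([x,A])\quad(x\in F),\qquad
\Imag\mu(S_Ax)=-\mu([A,x])\quad(x\in\p_1).
\end{equation}
Together with Lemma~\ref{structure}(a), this gives:
\begin{equation}\label{generate}
\text{if $\mu\ne0$ and $\mu(\p_3)=0$, then $\mu([\g,F])\ne0$ and $\mu\circ S_x\ne0$ for some $x\in F$.}
\end{equation}

\begin{proposition}\label{five}
$\dim_\C\hp\ge5$.
\end{proposition}

\begin{proof}
Put $\delta=\delta_Y$ and $h=\dim_\R\p_1/F$. Suppose that $\dim_\C\hp=h+\dim_\C F\le4$. We have $F\ne0$. Also $h\ge2$, since $\delta$ induces a non-zero nilpotent map on $\p_1/F$. Choose $0\ne Z\in\z\cap\p_3$. Then $Z\notin F$, since $\p\cap N$ contains no complex line.

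We use two elementary facts. An ideal of $\g$ of codimension one in $\p_2$ contains $\p_3$. A quadratic polynomial killed by a rank one endomorphism lies in the symmetric square of its kernel.

\smallskip
\emph{Case 1: $F\cap\hp_2=0$.} Then $\p_1=F\oplus\p_2$, $\dim_\R\p_2=h\le3$ and $\delta F=0$. By Lemma~\ref{identities}(a), $\delta\cdot\cS=0$. The rank of $\delta$ on $\p_2$ is $1$ or $2$.

Suppose the rank is $1$, and let $\fk\subset\p_2$ be the kernel. Then $\cS\subset\Sym^2\widehat\fk$, so
\[
E:=\C Z+\sum_{x\in F}\im S_x\subset\widehat\fk .
\]
Applying \eqref{generate} to any non-zero form on $\p_2/\p_3$ gives $\dim_\C E\ge2$. Hence $E=\widehat\fk$. By Lemma~\ref{identities}(b) and $S_AZ=0$, the space $E$ is stable under every $S_A$. Let $\mu$ be a form on $\p_2\cong\p_1/F$ with kernel $\fk$. By \eqref{real}, $\fk$ is an ideal, so $\mu(\p_3)=0$. But $\mu\circ S_x=0$ for all $x\in F$, which contradicts \eqref{generate}.

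Suppose the rank is $2$. Then $F=\C w$, and $\p_2$ has a basis $x_1,x_2,x_3$ with $\delta x_3=x_2$, $\delta x_2=x_1$, $\delta x_1=0$. Necessarily $\p_3=\R x_1+\R x_2$ and $\p_4=\R x_1$. Let $\mu$ be the coefficient of $x_3$. From $\delta\cdot S_w=0$ and \eqref{generate} we get
\[
S_w=c\,(x_2^2-2x_1x_3)+c'x_1^2,\qquad c\ne0 .
\]
By Lemma~\ref{identities}(c), $S_u$ is a polynomial in $w,x_1,x_2$, and $\ell=\partial S_u/\partial w\ne0$. By \eqref{generate} and \eqref{real} there is $A$ with $\mu(S_Aw)\ne0$. As $S_A\hp_3\subset\C x_1$, Lemma~\ref{identities}(b) gives
\[
\ell\,(S_Aw)+x_1\ell'=\kappa S_w,\qquad \ell,\ell'\in\langle w,x_1,x_2\rangle,\quad\kappa\in\C .
\]
Comparing the terms containing $x_3$ gives $\mu(S_Aw)\,\ell=-2\kappa c\,x_1$. So $\kappa\ne0$, and the left side of the displayed equation is divisible by $x_1$. But $S_w$ is not, a contradiction.

\smallskip
\emph{Case 2: $F\cap\hp_2\ne0$.} Since $F\not\subset\hp_2$, we have $\dim_\C F=h=2$. Write $F\cap\hp_2=\C t$ and $F=\langle t,w\rangle$. The classes of $Z$ and $u$ form a basis of $\p_1/F$, so $\hp_2=\langle Z,u,t\rangle$. For $X\in\p_2^\perp$, nilpotency of $\delta_X$ gives
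\[
\delta_XZ=\delta_Xt=0,\qquad \delta_Xu\in\R Z+\C t,\qquad \delta_Xw=c(X)\,t\quad\text{with }c(X)\in\C .
\]
Let $\mu$ be the coefficient of $u$.

Since $\delta\cdot S_t=S_{\delta t}=0$, we have $S_t\in\Sym^2\langle Z,t\rangle$. By \eqref{real},
\[
[\g,\C t]\subset\p_2\cap\ker\mu=\p_2\cap(\R Z+\C t).
\]
So $\R Z+\C t$ is an ideal. Its intersection with $\p_2$ has codimension one in $\p_2$, hence $\p_3\subset\R Z+\C t$. By Engel's theorem we may multiply $t$ by a complex scalar so that $[\g,t]\subset\R Z$ and $[\g,Jt]\subset\R Z+\R t$. Then the complex space $\im S_t$ lies in $\C Z+\R t$, so
\[
S_t\in\C Z^2 .
\]
Now \eqref{generate} gives $\partial S_w/\partial u\ne0$, and Lemma~\ref{identities}(a) reads
\[
(\delta_Xu)\,\frac{\partial S_w}{\partial u}=\overline{c(X)}\,S_t\qquad(X\in\p_2^\perp).
\]
Taking $X=Y$ shows that $c(Y)\ne0$, that $S_t\ne0$, and that $\partial S_w/\partial u$ is a multiple of $Z$. For every $X$ it follows that $\delta_Xu=r(X)Z$ with $r(X)$ real, and that $c(X)$ is a fixed multiple of $r(X)$. Hence $\delta_{JY}=r\delta$ for some $r\in\R$, and $S_Y|_{\hp}=(r-i)\delta$.

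By Lemma~\ref{identities}(b), $\delta\cdot S_u\in\cS=\langle S_t,S_w\rangle$. By Lemma~\ref{identities}(c), $S_u$ is a polynomial in $Z,t,w$ that involves $w$. So
\[
\delta\cdot S_u=c(Y)\,t\,\frac{\partial S_u}{\partial w}
\]
is non-zero, divisible by $t$, and does not involve $u$. But the only elements of $\cS$ not involving $u$ are the multiples of $Z^2$. This is a contradiction.
\end{proof}

By \eqref{dimbound} and Proposition~\ref{five}, $\dim_\C\g\ge7$. As $\dim_\C\g$ is even, $\dim_\R\g\ge16$.

We have proved that \eqref{QN} holds under either hypothesis of Theorem~\ref{thmA}. By \cite[Section 4]{BFLM}, $\g$ is then an oxidation of $\mathfrak a^\perp/\mathfrak a$, for a $J$-invariant central plane $\mathfrak a$. Both hypotheses pass to $\mathfrak a^\perp/\mathfrak a$, so induction on the dimension completes the proof of Theorem~\ref{thmA}. \qed

\section{Proof of Theorem~\ref{thmB}}\label{secB}

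We construct a real nilpotent Lie algebra $\fb$ of holomorphic vector fields on $\C^n$, and a real $\fb$-module $V$ of polynomials modulo constants. Both have real dimension $2n$. The example is an extension of $\fb$ by $V$, with the canonical form of $T^*\C^n$.

This framework is a Lagrangian extension in the sense of Baues and Cort\'es \cite{BC}. Complex versions appear in \cite{ACD,BFLT}. The difficulty is to find $V$ whose invariants contain no $J$-invariant plane. This is analogous to the absence of translations in Fried's simply transitive affine action \cite{Fried}. We achieve it with the following pair of polynomial matrices.

\subsection{Two polynomial matrices}
Let $\cA$ be the space of complex symmetric polynomials $a(p,q)$ of degree at most $2$ in each variable. Let $\cB$ be the space of polynomials $b(s,p,q)$ spanned by $s^k$, $s^k(p+q)$ and $s^kpq$ for $0\le k\le3$. Then $\dim\cA=6$ and $\dim\cB=12$. Define $K(t)\colon\cA\to\cB$ and $L(t)\colon\cB\to\cA$ by
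\[
K(t)a=(s-t)(p-t)(q-t)\,a(s,t),\qquad L(t)b=(p-t)(q-t)\,b(t,p,q).
\]
Write $K(t)=\sum_kK_kt^k$ and $L(t)=\sum_kL_kt^k$, so that $K_k=L_k=0$ for $k>5$. Consider the nilpotent operators $\alpha=-\partial_p-\partial_q$ on $\cA$ and $\beta=-\partial_s-\partial_p-\partial_q$ on $\cB$. We write linear forms as row vectors.

\begin{lemma}\label{pencil}
\begin{enumerate}
\item[(a)] $K(t)L(t)=0$ and $L(r)K(t)=-L(t)K(r)$.
\item[(b)] $\frac{d}{dt}K=\beta K-K\alpha$ and $\frac{d}{dt}L=\alpha L-L\beta$.
\item[(c)] $L_1,\dots,L_5$ are linearly independent.
\item[(d)] Let $a\in\cA$, $b\in\cB$, $\xi\in\cA^*$ and $\eta\in\cB^*$ be non-zero. Then none of $K(t)a$, $L(t)b$, $\xi L(t)$, $\eta K(t)$ is constant in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial $L(t)b$ vanishes at $q=t$, so it is killed by $K(t)$. The expression
\[
L(r)K(t)a=(r-t)\,a(r,t)\,(p-r)(q-r)(p-t)(q-t)
\]
is antisymmetric in $r$ and $t$.

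(b) Apply $\partial_t+\partial_s+\partial_p+\partial_q$ to the definitions. This operator kills $s-t$, $p-t$ and $q-t$.

(c) The map $L_k$ changes the total degree by $2-k$. It is non-zero for $k\le5$, since $L(t)s^j=t^j(p-t)(q-t)$ for $0\le j\le 3$.

(d) The polynomials $K(t)a$ and $L(t)b$ are non-zero and divisible by $p-t$, so they are not constant in $t$.

Suppose $\xi L(t)$ is constant. Evaluate it on $sg$ with $g\in\{1,p+q,pq\}$. This shows that $\xi$ kills $g$, $(p+q)g$ and $pqg$. These span $\cA$, so $\xi=0$.

Suppose $\eta K(t)$ is constant. Up to sign, the coefficients of the powers of $t$ in $(s-t)(p-t)(q-t)$ are
\[
c_0=1,\qquad c_1=s+p+q,\qquad c_2=s(p+q)+pq,\qquad c_3=spq .
\]
Evaluating on $a=pq$ and $a=p^2q^2$ shows that $\eta$ kills all $sc_j$ and $s^2c_j$. Evaluating on $a=p^2+q^2$ then shows that $\eta$ kills all $c_j$. The elements $s^kc_j$ with $k\le2$ span $\cB$. Indeed, for $k\le 2$ their span contains successively
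\begin{gather*}
s^k,\qquad s^3=c_3-sc_2+s^2c_1,\qquad s^k(p+q)=s^kc_1-s^{k+1},\\
pq=c_2-s(p+q),\qquad s^{k+1}pq=s^kc_3,\qquad s^3(p+q)=s^2c_2-s^2pq .
\end{gather*}
Hence $\eta=0$.
\end{proof}

Fix $n\ge41$ and put $d=n-36\ge5$. For $y\in\C^d$ define
\[
K[y]=\sum_{k=1}^dy_kK_k,\qquad L[y]=\sum_{k=1}^dy_kL_k,\qquad (\nu y)_k=ky_{k-1}\quad(y_0=0).
\]
Comparing coefficients in Lemma~\ref{pencil}(a) and (b) gives
\begin{gather}
L[y]K[y]=0,\qquad L[y]K(t)=-L(t)K[y],\qquad K(t)L[y]K(t)=0,\label{rel1}\\
K[\nu y]=\beta K[y]-K[y]\alpha,\qquad L[\nu y]=\alpha L[y]-L[y]\beta.\label{rel2}
\end{gather}

\subsection{Vector fields}
Let
\[
M_1=\C\times\cA\times\cA^*\ni(t,a,\xi),\qquad M_2=\C^d\times\cB\times\cB^*\ni(y,b,\eta).
\]
The space $M=M_1\times M_2$ has complex dimension $n+1$. For $w\in\C^d$, $e=(e',e'')\in\cA\oplus\cB$ and $f=(f',f'')\in\cA^*\oplus\cB^*$, define polynomial vector fields on $M$ by their values on the coordinates:
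\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccc}
 & t & a & \xi & y & b & \eta\\ \hline
T & 1 & \alpha a & -\xi\alpha & \nu y & \beta b & -\eta\beta\\
D_w & 0 & L[w]K(t)a & -\xi L[w]K(t) & w & 0 & 0\\
E_e & 0 & e'+L(t)e'' & 0 & 0 & e''+K[y]e' & 0\\
E^*_f & 0 & 0 & f'+f''K(t) & 0 & 0 & f''+f'L[y]
\end{array}
\]
Let $\m$ be their complex span. Evaluation at the origin is an isomorphism $\m\to T_0M$.

We compute the brackets on the coordinates, using $[X,X']=XX'-X'X$. Lemma~\ref{pencil}(b) and \eqref{rel2} give
\begin{equation}\label{br1}
[T,D_w]=-D_{\nu w},\qquad [T,E_e]=-E_{(\alpha e',\beta e'')},\qquad [T,E^*_f]=E^*_{(f'\alpha,f''\beta)} .
\end{equation}
From $K(t)L(t)=0$ and \eqref{rel1} we get
\begin{align*}
[D_w,E_e]\,a&=-L[w]K(t)\big(e'+L(t)e''\big)=L(t)K[w]e', & [D_w,E_e]\,b&=K[w]e',\\
[D_w,E^*_f]\,\xi&=\big(f'+f''K(t)\big)L[w]K(t)=f'L[w]K(t), & [D_w,E^*_f]\,\eta&=f'L[w],
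\end{align*}
and these brackets kill the other coordinates. That is,
\begin{equation}\label{br2}
[D_w,E_e]=E_{(0,K[w]e')},\qquad [D_w,E^*_f]=E^*_{(0,f'L[w])} .
\end{equation}
The fields $D_w$ commute with each other by the last identity in \eqref{rel1}. The fields $E_e,E_f^*$ commute with each other because their coefficients depend only on $t$ and $y$.

So $\m$ is a Lie algebra. Let $\m'$ be the span of all $D_w,E_e,E_f^*$. We have a chain of ideals
\[
0\subset\operatorname{span}\{E_{(0,e'')},E^*_{(0,f'')}\}\subset\operatorname{span}\{E_e,E^*_f\}\subset\m'\subset\m .
\]
On each successive quotient, $\m'$ acts trivially and $T$ acts nilpotently. Hence $\m$ is nilpotent.

\subsection{Functions}
Define the following scalar and vector valued polynomials on $M$:
\begin{gather*}
Z_k=t^k+y_k\quad(1\le k\le d),\qquad v=t+\xi a+\eta b,\\
P=a+L[y]b,\qquad Q=b+K(t)a,\qquad P^*=\xi+\eta K[y],\qquad Q^*=\eta+\xi L(t).
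\end{gather*}
Their differentials at the origin are, in this order,
\[
dt+dy_1,\ dy_2,\dots,dy_d,\quad dt,\quad da,\quad db+K_0\,da,\quad d\xi,\quad d\eta+d\xi\,L_0 .
\]
The components of these form a basis of $T_0^*M$.

Write $Z=(Z_1,\dots,Z_d)$. Modulo constants, $\m$ acts as follows:
\begin{equation}\label{action}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
 & Z & Q & Q^* & P & P^* & v\\ \hline
T & \nu Z & \beta Q & -Q^*\beta & \alpha P & -P^*\alpha & 0\\
D_w & 0 & 0 & 0 & L[w]Q & Q^*K[w] & 0\\
E_e & 0 & K[Z]e' & 0 & L[Z]e'' & 0 & P^*e'+Q^*e''\\
E^*_f & 0 & 0 & f'L[Z] & 0 & f''K[Z] & f'P+f''Q
\end{array}
\end{equation}
The first row follows from Lemma~\ref{pencil}(b) and \eqref{rel2}. For the second row,
\begin{align*}
D_wQ&=K(t)L[w]K(t)a=0, & D_wP&=L[w]K(t)a+L[w]b,\\
D_wQ^*&=-\xi L[w]K(t)L(t)=0, & D_wP^*&=\xi L(t)K[w]+\eta K[w],
\end{align*}
and the two terms of $D_w(\xi a)$ cancel. For the last two rows, $K(t)L(t)=0$ and $L[y]K[y]=0$ give
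\begin{align*}
E_eQ&=e''+\big(K(t)+K[y]\big)e', & E_eP&=e'+\big(L(t)+L[y]\big)e'',\\
E^*_fQ^*&=f''+f'\big(L(t)+L[y]\big), & E^*_fP^*&=f'+f''\big(K(t)+K[y]\big).
\end{align*}
Here $K(t)+K[y]=K_0+K[Z]$ and $L(t)+L[y]=L_0+L[Z]$. The formulas for $E_ev$ and $E_f^*v$ are immediate.

Let $W\subset\C[M]/\C$ be the complex span of the components of $Z,Q,Q^*,P,P^*$. It has complex dimension $n$, and $\m$ maps $W\oplus\C v$ into $W$. Consider the chain of submodules
\[
0\subset\operatorname{span}\{Z\}\subset\operatorname{span}\{Z,Q,Q^*\}\subset W\subset W\oplus\C v .
\]
On each quotient $\m'$ acts trivially and $T$ acts nilpotently. So $W\oplus\C v$ is a nilpotent $\m$-module.

For $X=\tau T+D_w+E_e+E_f^*$ write $\tau(X)=\tau$ and $w_k(X)=w_k$. Define
\[
\gamma(X,X')=\big(\tau(X)w_d(X')-\tau(X')w_d(X)\big)Z_d\in W .
\]
This is a $2$-cocycle of $\m$. It suffices to test triples with at least two entries in $\m'$. For such triples every term of the cocycle identity vanishes, because $\gamma(\m',\m')=0$, $\m'Z_d=0$ and $w_d([\m',\m'])=0$.

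\subsection{The complex symplectic Lie algebra}
Define the real vector spaces
\[
\fb=\{X\in\m: w_1(X)=\overline{\tau(X)}\},\qquad V=(W\oplus\R\,iv)\big/\R\,iZ_1 .
\]
Both have dimension $2n$. The space $\fb$ contains $[\m,\m]$, so it is a real subalgebra. Since $\m$ kills $Z_1$, the space $V$ is a nilpotent $\fb$-module. Therefore $\g=\fb\oplus V$, with bracket
\[
[(X,\varphi),(X',\varphi')]=\big([X,X'],\ X\varphi'-X'\varphi+\gamma(X,X')\big),
\]
is a real nilpotent Lie algebra of dimension $4n$. All the formulas above have rational coefficients. So the elements with coordinates in $\Q(i)$ form a rational structure on $\g$.

We now define $J$. It is \emph{not} the multiplication by $i$ used so far. Every $X\in\m$ is a sum $X_1+X_2$ of polynomial vector fields on $M_1$ and $M_2$. Likewise every $\varphi\in W\oplus\C v$ is a sum $\varphi_1+\varphi_2$ of polynomials on $M_1$ and $M_2$, each determined up to a constant. Put
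\[
X^\natural=X_1+\overline{X_2},\qquad \varphi^\natural=\varphi_1+\overline{\varphi_2}.
\]
Here the bar conjugates only the \emph{coefficients}, with respect to bases of $\cA$ and $\cB$ consisting of real polynomials. Thus $X^\natural$ and $\varphi^\natural$ are again holomorphic. The operation $\natural$ is real linear, and
\begin{equation}\label{nat}
[X,X']^\natural=[X^\natural,X'^\natural],\qquad (X\varphi)^\natural=X^\natural\varphi^\natural\quad\text{modulo constants}.
\end{equation}

Let $H\cong\C^n$ be the hyperplane $dt=dy_1$ in $T_0M$. The map $X\mapsto X^\natural(0)$ is a real isomorphism $\m\to T_0M$. Since $X^\natural(t-y_1)=\tau(X)-\overline{w_1(X)}$, it restricts to a real isomorphism $\fb\to H$.

Similarly, $\varphi\mapsto d\varphi^\natural(0)$ is a real isomorphism $W\oplus\C v\to T_0^*M$. The annihilator $\C(dt-dy_1)$ of $H$ corresponds to the real span of $iZ_1$ and $2v-Z_1$. This span meets $W\oplus\R\,iv$ exactly in $\R\,iZ_1$. So $\varphi\mapsto d\varphi^\natural(0)|_H$ induces an injection $V\to H^*$, which is a real isomorphism by dimension.

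These isomorphisms identify $\g$ with the complex vector space $H\oplus H^*$, and this defines $J$. Put $\langle X,\varphi\rangle=(X^\natural\varphi^\natural)(0)$, which is the canonical pairing of $H$ with $H^*$, and
\[
\Omega\big((X,\varphi),(X',\varphi')\big)=\langle X,\varphi'\rangle-\langle X',\varphi\rangle .
\]
This is a non-degenerate form of type $(2,0)$.

\begin{proposition}
The form $\Omega$ is closed and $J$ is integrable.
\end{proposition}

\begin{proof}
As $V$ is an abelian isotropic ideal, $d\Omega$ vanishes on triples with at least two entries in $V$.

On a triple $X,X'\in\fb$, $\varphi\in V$, closedness is the identity
\[
\langle[X,X'],\varphi\rangle=\langle X,X'\varphi\rangle-\langle X',X\varphi\rangle .
\]
It follows from \eqref{nat} and the definition of the bracket of vector fields.

On a triple $X,X',X''\in\fb$, closedness says that the cyclic sum of $\langle X'',\gamma(X,X')\rangle$ vanishes. For $c\in\C$ we have $(cZ_d)^\natural=ct^d+\bar cy_d$. Since $d\ge2$, this gives $\langle X'',cZ_d\rangle=\overline{c\,w_d(X'')}$. So the cyclic sum is the complex conjugate of $(\tau\wedge w_d\wedge w_d)(X,X',X'')=0$.

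Finally, the kernel of $\Omega$ on $\g\otimes_\R\C$ is $\g^{0,1}$. The kernel of a closed $2$-form is a subalgebra, so $J$ is integrable.
\end{proof}

\begin{proposition}
The center of $\g$ is the real line spanned by the class of $Z_1$.
\end{proposition}

\begin{proof}
The class of $Z_1$ is non-zero and central. Conversely, let $(X,\varphi)$ be central. Write $X=\tau T+D_w+E_e+E_f^*$, and choose a representative $\varphi\in W\oplus\R\,iv$. We compute in $W\oplus\C v$ with its original complex structure, using \eqref{action}. Note that $\R\,iZ_1$ contains no non-zero complex subspace.

First, $X$ acts trivially on $V$. So the complex subspace $XW$ lies in $\R\,iZ_1$, and hence $XW=0$. From $XZ_2=2\tau Z_1$ we get $\tau=0$. From
\[
X(iv)=i\,(P^*e'+Q^*e''+f'P+f''Q)\in\R\,iZ_1
\]
we get $e=0$ and $f=0$. Then $XP=L[w]Q=0$ gives $L[w]=0$. By Lemma~\ref{pencil}(c), $w_1=\dots=w_5=0$. So $X=D_w$.

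Next, $(X,\varphi)$ commutes with $(E_e,0)$ and $(E_f^*,0)$, where now $e$ and $f$ are arbitrary. The cocycle $\gamma$ vanishes on these pairs, so $E_e\varphi$ and $E_f^*\varphi$ lie in $\R\,iZ_1$. They are complex linear in $e$ and $f$, so they vanish. Write
\[
\varphi=cv+\xi_0P+\eta_0Q+P^*a_0+Q^*b_0+\sum_{k=1}^d c_kZ_k .
\]
Then, for all $e$ and $f$,
\begin{align*}
0=E_e\varphi&=c\,(P^*e'+Q^*e'')+\xi_0L[Z]e''+\eta_0K[Z]e',\\
0=E^*_f\varphi&=c\,(f'P+f''Q)+f''K[Z]a_0+f'L[Z]b_0 .
\end{align*}
Hence $c=0$, and $\xi_0L_k$, $\eta_0K_k$, $K_ka_0$, $L_kb_0$ vanish for all $k\ge1$. By Lemma~\ref{pencil}(d), $\xi_0,\eta_0,a_0,b_0$ are all zero. So $\varphi=\sum c_kZ_k$.

Finally, for $\lambda\in\C$ let $X_\lambda=\lambda T+D_{(\bar\lambda,0,\dots,0)}\in\fb$. Then
\[
[(X_\lambda,0),(D_w,\varphi)]=\Big(-\lambda D_{\nu w},\ \lambda\Big(w_dZ_d+\sum_{k=2}^dkc_kZ_{k-1}\Big)\Big).
\]
This vanishes in $\g$ for every $\lambda$. So $\nu w=0$, $w_d=0$, and $c_k=0$ for $k\ge2$. Thus $w=0$ and $\varphi\in\C Z_1$. The image of $\C Z_1$ in $V$ is $\R Z_1$.
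\end{proof}

A one-dimensional center contains no $J$-invariant plane. So $J$ is strongly non-nilpotent, and by the criterion \eqref{QN} the algebra $(\g,J,\Omega)$ is not an oxidation. This proves Theorem~\ref{thmB}. \qed

\end{document}
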